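\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Lq}{\mathfrak q}
\newcommand{\FT}{\mathfrak F}
\newcommand{\Creg}{C^{\mathrm{reg}}}
\newcommand{\Vrs}{(V^*)^{\mathrm{rs}}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tB}{\widetilde B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
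\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Nearby cycles via a single thimble]
{Nearby Cycles for Stable Polar Representations via a Single Thimble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grinberg, Vilonen and Xue determined the Fourier transform of the nearby cycles
of a rank one equivariant local system on a general orbit of a stable polar
representation. It is the IC-extension of a local system induced from a Hecke
algebra. We give a short proof of their theorem. The local system is generated
by one explicit Lefschetz thimble, the Hecke relations need only be checked on
this thimble, and there they follow from a second order Taylor expansion. The
hypothesis that the representation is visible or of rank one is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Springer sheaf is the sheaf of nearby cycles of the adjoint quotient, and
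its Fourier transform is the IC-sheaf attached to the regular representation of
the Weyl group. Grinberg, Vilonen and Xue \cite{GVX} extended this description
to stable polar representations and to twisted coefficients. Their theorem is a
main source of character sheaves on graded Lie algebras \cite{VX,LTVX}. The
purpose of this paper is to give a simpler proof of it.

\subsection{The main result}

Let $G|V$ be a stable polar representation with Cartan subspace $C$ and Weyl
group $W$. A general orbit is isomorphic to $X=G/Z_G(C)$. A character $\chi$ of
the component group of $Z_G(C)$ gives a local system $\cL$ on $X$, and scaling
the orbit to the null-cone turns $\cL$ into a perverse sheaf $P_\chi$. Under two
hypotheses recalled in Section \ref{sec-statement}, the theorem says that
\[
\FT P_\chi\cong\IC(\Vrs,\cM_\chi).
\]
The local system $\cM_\chi$ has rank $|W|$. Up to twists by characters, it is
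induced from a Hecke algebra of a reflection subgroup $W_\chi^0\subset W$. The
relations of this algebra come from rank one representations
$G_\alpha|V_\alpha$, one for each reflection hyperplane.

The proof studies the relative homology groups
\[
M(c,v)=H_d\bigl(X,\{\re\ip{gc}{v}>|c||v|\};\cL\bigr),\qquad d=\dim X,
\]
for regular $c,v\in C$. They form a local system, and for fixed $c$ they are the
generic stalks of $\FT P_\chi$. Three observations make the argument short.

First, when $v=c$ the thimble at the highest critical point is explicit. It is
the image in $X$ of $\exp(\Lp)$, for a space $\Lp$ of Hermitian elements of
$\Lg$. This cycle and its orientation do not depend on $c$. Its class $u$
generates $M(c,c)$ under monodromy.

Second, the set of Hecke relations is stable under conjugation. So if all the
relations annihilate $u$, then so does the two-sided ideal that they generate.

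Third, to check a relation on $u$ we need no isomorphism with the rank one
situation. Any equivariant map from the rank one local system whose image
contains $u$ will do. Multiplying cycles by a disc gives such a map.

\subsection{Relationship to prior work}

Grinberg treated constant coefficients in \cite{Gr1,Gr3}, and symmetric pairs
were treated in \cite{GVX1}. The only earlier proof of the general theorem that
we know of is the one in \cite{GVX}. It takes the IC property from \cite{Gr2}
and a cyclic vector from \cite{Gr3}. It then uses Thom's $A_f$ condition to
construct a second braid group action, the monodromy in the family, and reduces
this action to rank one by a specialization in two steps. Finally it compares
the two actions by a carousel argument and an analysis of orientations of
Hessian eigenspaces. The present proof needs neither the second action nor these
tools, which is why the visibility hypothesis disappears. We also prove the two
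imported results directly, and we use no result of \cite{GVX} or
\cite{Gr1,Gr2,Gr3} as an input.

Several ideas are borrowed. From \cite{GVX} we take the coordinated base points
in $V$ and $V^*$, the device of sliding them together towards a wall, and the
concluding dimension count. The inequality behind Lemma \ref{lem-est}(i) and its
proof are Grinberg's \cite[Proposition 2.17]{Gr1}. Proposition \ref{prop-cyclic}
is also due to him \cite[Lemma 3.2]{Gr3}, and we claim no novelty for the idea
of proving it by moving the covector until a chosen critical value is the
largest. The passage to a cone in Section \ref{sec-fourier} follows Brylinski's
comparison of the Radon and Fourier transforms \cite{Bry}. The convexity in
Lemma \ref{lem-u} is that of Kempf and Ness \cite{KN}, and the map in Section
\ref{sec-generator} is a stabilization of Thom--Sebastiani type. Explicit
thimbles on adjoint orbits appear in \cite{GS}. Related IC properties are
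obtained by other methods in \cite{LTVX} for graded Lie algebras and in
\cite{BNS} for Harish-Chandra $\mathcal D$-modules.

Besides standard sheaf theory and Morse theory, we rely on the structure theory
of polar representations \cite{DK} and on facts about braid groups and Hecke
algebras from \cite{BMR,Et}. The proof in \cite{GVX} uses these too.

\subsection{Contents of this paper}

Section \ref{sec-statement} gives the definitions and states the theorem.
Section \ref{sec-prelim} constructs $M$ and $u$. Section \ref{sec-fourier} shows
that $\FT P_\chi$ is the IC-extension of $M$, and Section \ref{sec-cyclic} shows
that $u$ is cyclic. Section \ref{sec-rank-one} applies this in rank one. Section
\ref{sec-generator} checks the relations on $u$, and Section \ref{sec-proof}
concludes.

\section{Statement of the main theorem}\label{sec-statement}

The objects and conventions of this section are those of
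\cite[Section 2]{GVX}.

\subsection{The polar representation}

Let $G|V$ be a polar representation of a connected complex reductive group, with
Cartan subspace $C$. Put $N=N_G(C)$, $Z=Z_G(C)$ and $W=N/Z$. Then $W$ is a
complex reflection group on $C$, and the quotient map has the form $f:V\to C/W$
\cite{DK}. We assume that $G|V$ is \emph{stable}, so that
$V=C\oplus\Lg\cdot C$, and of positive rank, so that $C\neq C^G$.

Let $C_\alpha$, $\alpha\in A$, be the reflection hyperplanes, and let $\Creg$ be
their complement. The pointwise stabilizer $W_\alpha$ of $C_\alpha$ is cyclic.
Let $n_\alpha$ be its order and $s_\alpha$ its generator of determinant
$e^{2\pi i/n_\alpha}$. Put $G_\alpha=Z_G(C_\alpha)^0$ and
$V_\alpha=C\oplus\Lg_\alpha\cdot C$. By \cite[Theorem 2.12]{DK},
$G_\alpha|V_\alpha$ is stable and polar, with Cartan subspace $C$. The first
hypothesis is:
\begin{equation}\label{eq-locality}
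\text{for each $\alpha\in A$, the Weyl group of $G_\alpha|V_\alpha$ is all of
$W_\alpha$.}
\end{equation}

There are a compact form $K\subset G$ and a $K$-invariant Hermitian product on
$V$, linear in the first variable, for which each vector of $C$ has minimal
length in its $G$-orbit. We fix them. The following facts are contained in
\cite{KN} and \cite[Sections 1--2]{DK}.
\begin{enumerate}
\item[(F1)] For $c\in\Creg$ we have $\Lg\cdot c=\Lg\cdot C=C^\perp$, the
stabilizer of $c$ is $Z$, and $Gc=f^{-1}(f(c))$. In particular $Gc$ is closed
and meets $C$ in $Wc$.
\item[(F2)] The groups $Z$, $N$, $G_\alpha$ are the complexifications of their
intersections $Z_K$, $N_K$, $K_\alpha$ with $K$.
\item[(F3)] If $c\in C_\alpha$ lies on no other reflection hyperplane, then
$Z_\Lg(c)=\Lg_\alpha$.
\end{enumerate}
Elements of $i\Lk$, where $\Lk=\Lie K$, act on $V$ by Hermitian operators. Hence
the images of $G$ and $\Lg$ in $\operatorname{End}V$ are closed under taking
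adjoints.

\subsection{The fundamental group and its braid generators}
\label{subsec-braid}

Fix $c_0\in\Creg$, and put
\[
I=Z/Z^0,\qquad \tW=N/Z^0,\qquad B_W=\pi_1(\Creg/W,c_0),\qquad
\tB_W=\tW\times_W B_W .
\]
The map $p:B_W\to W$ is normalized so that $b$ lifts to a path from $c_0$ to
$p(b)^{-1}c_0$. Given a $\tW$-equivariant local system on $\Creg$, the element
$(\tilde w,b)\in\tB_W$ acts on the fiber at $c_0$ by transport along this path,
followed by $\tilde w$.

Let $\nu(v)=\ip{\,\cdot\,}{v}\in V^*$. The regular semisimple locus of $V^*$ is
the Zariski open set $\Vrs=G\cdot\nu(\Creg)\cong G\times^N\nu(\Creg)$. Pulling
back by $\nu|_{\Creg}$ identifies $G$-equivariant local systems on $\Vrs$ with
$\tW$-equivariant local systems on $\Creg$, and hence with representations of
$\tB_W$.

Choose $c_\alpha\in C_\alpha$, a unit vector $a\in C$ orthogonal to $C_\alpha$,
and $\epsilon_1>0$, so that the disc $\{c_\alpha+za:|z|\le\epsilon_1\}$ meets no
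other reflection hyperplane. Choose a path $\Gamma$ in $\Creg$ from $c_0$ to
$c_1=c_\alpha+\epsilon_1a$. Follow $\Gamma$, then the counter-clockwise arc from
$c_1$ to $s_\alpha c_1$, then $s_\alpha\Gamma$ backwards. The result is a
\emph{braid generator} $\sigma\in B_W$, with $p(\sigma)=s_\alpha^{-1}$. These
elements form a set $B_W[\alpha]$ on which $\ker p$ acts transitively by
conjugation, and $bB_W[\alpha]b^{-1}=B_W[p(b)\alpha]$ for all $b\in B_W$.

Let $I_\alpha\subset I$ and $\tW_\alpha\subset\tW$ be the analogs of $I$ and
$\tW$ for $G_\alpha|V_\alpha$. The second hypothesis is that we are given a
\emph{regular splitting}, that is:
\begin{equation}\label{eq-splitting}
\text{a homomorphism $r:B_W\to\tW$ lifting $p$, with
$r(B_W[\alpha])\subset\tW_\alpha$ for all $\alpha$.}
\end{equation}
We embed $B_W$ in $\tB_W$ by $b\mapsto(r(b),b)$, so that $\tB_W=I\rtimes B_W$.

\subsection{The nearby cycle sheaf}\label{subsec-P}

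Let $X=G/Z$ and $d=\dim_\bC X$. Fix a character $\chi$ of $I$. Let $\cL$ be the
rank one $G$-equivariant local system on $X$ for which $Z$ acts by $\chi$ on the
fiber over the base point. Identify $X$ with $Gc_0$. Pull $\cL$ back to the cone
\[
\mathcal Z=\{(kx,k):x\in Gc_0,\ k\in\bC^*\}\subset V\times\bC,
\]
and extend by zero to get a sheaf $F$ on $V\times\bC$. Taking nearby cycles
along the coordinate $k$ gives a $G$-equivariant $\bC^*$-conic perverse sheaf on
$V$:
\[
P_\chi=\psi_kF[d].
\]
The Fourier--Sato transform of a conic complex $E$ on $V$ is
\[
E^\wedge=R\pr_{2!}\bigl((\pr_1^*E)_{\{\re l(x)\le0\}}\bigr),
\]
where $\pr_1,\pr_2$ are the projections of $V\times V^*\ni(x,l)$
\cite[Section 3.7]{KS}. We put $\FT E=E^\wedge[\dim_\bC V]$.

\subsection{The minimal polynomials}

Apply these constructions to $G_\alpha|V_\alpha$ and $\chi|_{I_\alpha}$. On the
regular semisimple locus the Fourier transform is a shifted local system, called
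the Morse local system in \cite{GVX} (see Proposition \ref{prop-fourier} below).
View it as a $\tW_\alpha$-equivariant local system on $C-C_\alpha$. For
$\sigma\in B_W[\alpha]$, let $T_\sigma$ be transport along the counter-clockwise
arc around $C_\alpha$ from $c_0$ to $s_\alpha c_0$, followed by $r(\sigma)$.
Define $R_{\chi,\alpha}$ to be the minimal polynomial of $T_\sigma$.

Let $W_\chi\subset W$ be the stabilizer of $\chi$, and let $e_\alpha$ be the
index of $W_\alpha\cap W_\chi$ in $W_\alpha$.

\begin{prop}\label{prop-R}
\leavevmode
\begin{enumerate}
\item[(i)] The polynomial $R_{\chi,\alpha}$ does not depend on $\sigma$, and
$R_{\chi,w\alpha}=R_{\chi,\alpha}$ for $w\in W_\chi$.
\item[(ii)] We have $R_{\chi,\alpha}(z)=\bar R_{\chi,\alpha}(z^{e_\alpha})$ for
a polynomial $\bar R_{\chi,\alpha}$ of degree $n_\alpha/e_\alpha$.
\end{enumerate}
\end{prop}

This is proved in Section \ref{sec-rank-one}. The roots of
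$\bar R_{\chi,\alpha}$ are nonzero, since $T_\sigma$ is invertible.

\subsection{The Hecke algebra}\label{subsec-hecke}

Let $W_\chi^0\subset W_\chi$ be the reflection group generated by the elements
$s_\alpha^{e_\alpha}$. Its hyperplanes are indexed by
$A^0=\{\alpha:e_\alpha<n_\alpha\}$. Put $A^1=A-A^0$ and
\[
B^0=p^{-1}(W_\chi^0)=\pi_1(\Creg/W_\chi^0,c_0).
\]
The space $\Creg/W_\chi^0$ is the complement of a hypersurface in the affine
space $C/W_\chi^0$. The components of the hypersurface correspond to the
$W_\chi^0$-orbits in $A$, and their meridians are the elements
$\sigma^{e_\alpha}$ with $\sigma\in B_W[\alpha]$. Two standard facts on
hypersurface complements apply \cite[Appendix 1]{BMR}. The abelianization of
$B^0$ is free, with one meridian per component as a basis. The natural map
$\varphi:B^0\to B_{W_\chi^0}$ to the braid group of $W_\chi^0$ is surjective,
and its kernel is generated by the meridians with $\alpha\in A^1$.

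By the first fact and Proposition \ref{prop-R}, there is a unique character
$\rho$ of $B^0$ such that $\rho(\sigma^{e_\alpha})$ equals $1$ for
$\alpha\in A^0$, and equals the root of the linear polynomial
$\bar R_{\chi,\alpha}$ for $\alpha\in A^1$. Define
\[
\cH=\bC[B_{W_\chi^0}]\big/
\bigl(\bar R_{\chi,\alpha}(\varphi(\sigma^{e_\alpha})):
\alpha\in A^0,\ \sigma\in B_W[\alpha]\bigr).
\]
By Proposition \ref{prop-R}, this is a specialization of the generic Hecke
algebra of $W_\chi^0$. For any complex reflection group, the dimension of such a
specialization over $\bC$ is the order of the group \cite[Theorem 1.3]{Et}. Thus
\begin{equation}\label{eq-dim}
\dim\cH=|W_\chi^0|.
\end{equation}

\subsection{Statement of the theorem}

The determinant of $G|V$ restricts to a character $\tau:I\to\{\pm1\}$ (see Lemma
\ref{lem-u}). It is $W$-invariant because it comes from $G$. Extend $\tau$ to
$I\rtimes B_W$ and $\chi$ to $I\rtimes B^0$, trivially on the second factors.
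Let $I\rtimes B^0$ act on $\bC_\rho$ and on $\cH$ through $B^0$, in the latter
case by left multiplication via $\varphi$. Put
\[
\cM_\chi=\Bigl(\bC[\tB_W]\otimes_{\bC[I\rtimes B^0]}
(\bC_\chi\otimes\bC_\rho\otimes\cH)\Bigr)\otimes\bC_\tau .
\]

\begin{thm}\label{thm-main}
Let $G|V$ be a stable polar representation of positive rank that satisfies
\eqref{eq-locality} and has a regular splitting \eqref{eq-splitting}. For every
character $\chi$ of $I$ we have
\[
\FT P_\chi\cong\IC(\Vrs,\cM_\chi).
\]
\end{thm}

The main theorem of \cite{GVX} is this statement with the further assumption
that $G|V$ is visible or of rank one.

\section{Preliminary results}\label{sec-prelim}

Sections \ref{sec-prelim}--\ref{sec-cyclic} use neither the splitting nor
Proposition \ref{prop-R}. They apply equally to $G_\alpha|V_\alpha$, with
$K_\alpha$ and $C-C_\alpha$ in place of $K$ and $\Creg$.

\subsection{Two estimates}

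For $c,v\in C$, define a function on $X=G/Z$ by
\[
h_{c,v}(gZ)=\re\ip{gc}{v}-|c||v|.
\]
When $c\in\Creg$ is fixed, we identify $X$ with the closed submanifold
$Gc\subset V$ and take gradients in the induced complete metric.

\begin{lemma}\label{lem-est}
Let $c\in\Creg$.
\begin{enumerate}
\item[(i)] For every $l\in V^*$, the map $l:Gc\to\bC$ is a locally trivial
fibration over $\{|z|>|l||c|\}$.
\item[(ii)] For every compact subset of $\Creg$ there is $\kappa>0$ such that,
for all $v$ in this subset and all $x\in Gc$,
\[
|x|\,|\nabla h_{c,v}(x)|\ge\kappa\dist(x,Wc).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $x=gc$ as $x^T+x^\perp$, with $x^T$ tangent and $x^\perp$ normal to
the orbit. The tangent space at $x$ is $g(C^\perp)$, so $g^*x^\perp\in C$.
Vectors of $C$ have minimal length in their orbits, so
$|g^*x^\perp|\le|x^\perp|$. Hence
\[
|x^\perp|^2=\ip{gc}{x^\perp}=\ip{c}{g^*x^\perp}\le|c||x^\perp|.
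\]
Thus $|x^\perp|\le|c|$, and $|l(x^T)|\ge|l(x)|-|l||c|$. Over the given region we
can therefore lift a tangent vector $\dot z\in\bC$ to $\dot z\,x^T/l(x^T)$. Over
compact subsets these lifts grow at most linearly in $|x|$. So they can be
integrated, and they give local trivializations.

(ii) Let $m(x)$ be the maximum of $\re\ip{\xi x}{v}$ over those $\xi\in\Lg$
whose operator norm on $V$ is at most $1$. As $\xi x$ is tangent to the orbit,
$m(x)\le|x||\nabla h_{c,v}(x)|$. On the other hand $m$ is a seminorm on $V$,
continuous in $v$, with kernel $(\Lg\cdot v)^\perp=C$. So $m(x)$ is at least a
constant multiple of $\dist(x,C)$.

It remains to bound $\dist(x,C)/\dist(x,Wc)$ away from zero on $Gc-Wc$. This
ratio is positive and continuous. It tends to $1$ at the points of $Wc$, where
the tangent space is $C^\perp$. It stays away from zero at infinity, because any
limit of $x/|x|$ lies in the null-cone $f^{-1}(0)$, which meets $C$ only at $0$.
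\end{proof}

Let $c,v\in\Creg$. By (F1), the points of the finite set $W=N/Z\subset X$ are
critical for $h_{c,v}$. By Lemma \ref{lem-est}(ii) they are nondegenerate, there
are no other critical points, and $|\nabla h_{c,v}|$ is bounded away from zero
outside a compact set. The Hessians have signature $(d,d)$, since $h_{c,v}$ is
the real part of a holomorphic function. The critical values lie in
$[-2|c||v|,0]$. If $v=wc$, then $w$ is the only critical point with value $0$.

\subsection{The local system $M$}

For $c,v\in\Creg$, put
\[
M(c,v)=H_d(X,\{h_{c,v}>0\};\cL).
\]
A \emph{relative cycle for $(c,v)$} is a finite $d$-chain with coefficients in
$\cL$ whose boundary lies in $\{h_{c,v}>0\}$.

Let $D$ be a compact convex neighborhood of $0$ in a Euclidean space. We say
that a smooth function $\phi$ on $D$ has a \emph{sharp minimum} if
$\phi(\xi)\ge\phi(0)+\kappa|\xi|^2$ on $D$ for some $\kappa>0$. By Taylor's
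formula, this property survives $C^2$-small perturbations that keep $0$
critical.

\begin{definition}
A \emph{thimble} for $(c,v)$ at $w\in W$ is a relative cycle $\delta+z$ of the
following kind. The first term is a smooth map $\delta:(D,0)\to(X,w)$, with
$\dim D=d$, such that $h_{c,v}\circ\delta$ has a sharp minimum. It is made into
a chain by an orientation of $D$ and a nonzero flat section of $\delta^*\cL$.
The second term is a chain, possibly zero, in $\{h_{c,v}>h_{c,v}(w)\}$.
\end{definition}

\begin{prop}\label{prop-morse}
\leavevmode
\begin{enumerate}
\item[(i)] For $\lambda\ge0$, the group $H_j(X,\{h_{c,v}>\lambda\};\cL)$
vanishes if $j\ne d$, and maps isomorphically to $M(c,v)$ if $j=d$.
\item[(ii)] There is a thimble at each $w\in W$. Any choice of one thimble at
each $w$ gives a basis of $M(c,v)$. If $v=c$, all thimbles at $1$ have
proportional classes.
\item[(iii)] The groups $M(c,v)$ form a local system $M$ of rank $|W|$ on
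$\Creg\times\Creg$. Continuous families of relative cycles give flat sections.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h=h_{c,v}$ and $U_\lambda=\{h>\lambda\}$. The function $h$ satisfies the
Palais--Smale condition on a complete manifold, so Morse theory applies to it
\cite{Pa}. Suppose that $-\infty\le\lambda'<\lambda$ and that there is no
critical value in $(\lambda',\lambda)$. Then $H_*(U_{\lambda'},U_\lambda;\cL)$
is concentrated in degree $d$, with one basis element for each critical point of
value $\lambda$. Any disc $\delta$ as in the definition can serve as this basis
element. Indeed, in Morse coordinates its projection to the positive subspace is
a local diffeomorphism at $0$.

The exact sequences of triples now give (i). They also show that, for
$\lambda\le0$, the homology of $(U_\lambda,U_0)$ is concentrated in degree $d$,
and that these groups filter $M(c,v)$ with the quotients just described. For
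$\lambda=h(w)$, the vanishing of $H_{d-1}(U_\lambda,U_0;\cL)$ lets us complete a
disc $\delta$ at $w$ to a thimble. A choice of thimbles gives a basis of the
associated graded space, and hence of $M(c,v)$. If $v=c$, the first step of the
filtration is a line that contains all thimbles at $1$. This proves (ii).

By Poincar\'e duality, $M(c,v)=H^d_c(\{h_{c,v}\le0\};\cL)$. This is the stalk of
the sheaf $M=R^d\pi_!(\cL_{\{h\le0\}})$, where $\pi$ projects
$X\times\Creg\times\Creg$ along $X$. A relative cycle is compact, so it remains
a relative cycle for nearby parameters and defines a local section of $M$. The
critical set $W\subset X$ does not move, so a thimble remains a thimble. By
(ii), a basis of thimbles at one point is therefore a basis at all nearby
points, and $M$ is locally constant. In a continuous family, nearby cycles are
homotopic as relative cycles, which gives the last assertion.
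\end{proof}

The group $N_K$ acts on $(X,\cL)$, and $h_{c,nv}(nx)=h_{c,v}(x)$. This gives
maps $n:M(c,v)\to M(c,nv)$ that commute with transport. They depend only on the
image of $n$ in $\pi_0(N_K)=\tW$. Thus $M$ is $\tW$-equivariant for the action
on the second variable, and $M(c_0,c_0)$ is a representation of $\tB_W$.

\subsection{The thimble $u$}

Fix a $K$-invariant scalar product on $i\Lk$, and let $\Lp$ be the orthogonal
complement of $i\Lk\cap\Lie Z$. By (F1) and (F2), for each $c\in\Creg$ the map
$\xi\mapsto\xi c$ gives a $Z_K$-equivariant isomorphism
\begin{equation}\label{eq-p}
\Lp\otimes_\bR\bC\cong C^\perp .
\end{equation}
Fix an orientation of $\Lp$ and a nonzero vector in the fiber of $\cL$ over the
base point. For a ball $D\subset\Lp$ centered at $0$, the map
$\xi\mapsto e^\xi Z$ is then a $d$-chain in $X$.

\begin{lemma}\label{lem-u}
\leavevmode
\begin{enumerate}
\item[(i)] For every $c\in\Creg$, this chain is a thimble at $1$ for $(c,c)$,
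and $h_{c,c}(e^\xi Z)\to\infty$ as $|\xi|\to\infty$. The class $u\in M(c,c)$ of
the chain does not depend on $D$, and is a flat section of $M$ over the
diagonal.
\item[(ii)] The determinant of $G|V$ restricts to a character
$\tau:I\to\{\pm1\}$, and $I$ acts on $u$ by $\chi\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\ne\xi\in\Lp$, consider
$\phi(t)=h_{c,c}(e^{t\xi}Z)=\ip{e^{t\xi}c}{c}-|c|^2$. We have
\[
\phi(0)=\phi'(0)=0,\qquad \phi''(t)=|e^{t\xi/2}\xi c|^2>0 .
\]
As the unit sphere of $\Lp$ is compact, this gives a sharp minimum on every ball
and the growth at infinity. Enlarging $D$ adds a chain in $\{h_{c,c}>0\}$. The
section $u$ is flat because the chain does not depend on $c$.

For $g\in Z_K$, \eqref{eq-p} gives $\det(g|V)=\det(\Ad g|\Lp)=\pm1$. Since $Z_K$
is Zariski dense in $Z$, this defines $\tau$. Moreover
$ge^\xi Z=e^{\Ad(g)\xi}Z$. So $g$ maps the disc to itself, multiplying its
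orientation by $\tau(g)$ and its coefficient by $\chi(g)$.
\end{proof}

\section{Fourier transform of the nearby cycles}\label{sec-fourier}

We use three standard properties of the Fourier--Sato transform. On conic
$\bR$-constructible complexes it commutes with Verdier duality, up to a shift
and the antipodal map \cite[Section 3.7]{KS}. The support of $E^\wedge$ contains
every covector that occurs in the singular support of $E$
\cite[Theorem 5.5.5]{KS}. Finally, $\FT$ is an equivalence between the
categories of $\bC^*$-conic perverse sheaves on dual spaces (\cite{Bry},
\cite[Proposition 10.3.18]{KS}).

\begin{prop}\label{prop-fourier}
We have $\FT P_\chi\cong\IC(\Vrs,M(c_0,c_0))$.
\end{prop}

\begin{proof}
We compare $\FT P_\chi$ with the transform of the sheaf $F$ of Section
\ref{subsec-P} on the open set
\[
\Omega=\{(l,t)\in V^*\times\bC:\re t<-|l||c_0|\}.
\]
Note that the projection $\pr:\Omega\to V^*$ is surjective.

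\emph{Step 1: the comparison.} For a locally closed cone $S\subset\bC^*$, let
$F_S$ be the restriction of $F$ to $V\times S$, extended by zero. We use the ray
$S_+=\bR_{>0}$ and its complement $S_-=\bC^*-S_+$. Let
$j:V\times S_+\to V\times\bC$ and $i:V\times\{0\}\to V\times\bC$ be the
inclusions. By the Milnor--L\^e fibration theorem, nearby cycles can be computed
along a ray, that is, $\psi_kF\cong i^*Rj_*j^*F$. So there are distinguished
triangles
\begin{equation}\label{eq-triangles}
F_{S_-}\to F\to F_{S_+}\xrightarrow{+1},\qquad
F_{S_+}\to Rj_*j^*F\to i_*\psi_kF\xrightarrow{+1}.
\end{equation}
We claim that the transforms of $F_{S_-}$ and $Rj_*j^*F$ vanish on $\Omega$.

Fix $(l,t)$, and let $\cG=R(l+t)_!\cL$, where $l+t$ is viewed as a map
$Gc_0\to\bC$. Base change and the projection formula give
\begin{align*}
(F_S)^\wedge_{(l,t)}
&=R\Gamma_c\bigl(\{(x,k)\in Gc_0\times S:\re(k(l(x)+t))\le0\};\cL\bigr)\\
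&=R\Gamma_c\bigl(\bC;\cG\otimes(\bC_S)^\wedge\bigr).
\end{align*}
We have $R\Gamma_c(\bC;(\bC_S)^\wedge)=0$, since for each $k\in S$ the set
$\{z:\re kz\le0\}$ is a closed half-plane. So the stalk vanishes whenever $\cG$
is constant on the support of $(\bC_S)^\wedge$.

The complex $(\bC_{S_-})^\wedge$ is supported in $\{\re z\ge0\}$, because the
constant sheaves on $\bC$ and on $\bR_{\ge0}$ have transforms $\bC_{\{0\}}[-2]$
and $\bC_{\{\re z>0\}}$. For $(l,t)\in\Omega$, the complex $\cG$ is constant on
this half-plane by Lemma \ref{lem-est}(i). Hence $(F_{S_-})^\wedge$ vanishes on
$\Omega$. In the same way, $(\bC_{S_+})^\wedge=\bC_{\{\re z\le0\}}[-1]$, so
$(F_{S_+})^\wedge$ vanishes on $-\Omega$. Up to a shift, $Rj_*j^*F$ is the
Verdier dual of the sheaf $F_{S_+}$ for the character $\chi^{-1}$. Its transform
therefore vanishes on $\Omega$, which proves the claim.

The triangles \eqref{eq-triangles} now give $K$-equivariant isomorphisms
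\begin{equation}\label{eq-compare}
F^\wedge[1]\cong(F_{S_+})^\wedge[1]\cong\pr^*(\psi_kF)^\wedge
\qquad\text{on }\Omega .
\end{equation}

\emph{Step 2: the local system.} The middle term of \eqref{eq-compare} is the
direct image with compact supports, along $X$, of
$\cL_{\{\re(l(x)+t)\le0\}}$. Pull it back by the $N_K$-equivariant map
\[
\Creg\to\Omega,\qquad v\mapsto(\nu(v),-|c_0||v|-1).
\]
The inequality becomes $h_{c_0,v}\le1$. By Proposition \ref{prop-morse}(i) and
Poincar\'e duality, restriction to $\{h_{c_0,v}\le0\}$ identifies the result
with $M(c_0,\cdot\,)[-d]$. Since $\FT P_\chi$ is $G$-equivariant, its
restriction to $\Vrs$ is the shifted local system given by $M(c_0,c_0)$.

\emph{Step 3: the IC property.} Let $\Sigma=V^*-\Vrs$. The complex $F[d+1]$ is
the extension by zero, across a divisor, of a simple perverse sheaf on
$V\times\bC^*$. It is therefore perverse, and each of its nonzero quotients maps
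onto the intermediate extension $F_{!*}$. The covector $(\nu(c_0),-|c_0|^2)$ is
conormal to $\mathcal Z$ at $(c_0,1)$, so it lies in the support of
$\FT F_{!*}$. It does not lie in $\Sigma\times\bC$.

Hence $E=\FT(F[d+1])$ has no nonzero conic quotient supported on
$\Sigma\times\bC$. That is, ${}^pH^0(E|_{\Sigma\times\bC})=0$. This vanishing
can be restricted to the classical open set $\Omega$, where
$E\cong\pr^*\FT P_\chi[1]$ by \eqref{eq-compare}. We get
${}^pH^0(\FT P_\chi|_\Sigma)=0$, so $\FT P_\chi$ has no nonzero quotient
supported on $\Sigma$. Nearby cycles commute with duality, so the Verdier dual
of $P_\chi$ is $P_{\chi^{-1}}$. The same argument for $\chi^{-1}$ therefore
excludes subobjects supported on $\Sigma$.
\end{proof}

\section{A cyclic vector}\label{sec-cyclic}

\begin{prop}\label{prop-cyclic}
The vector $u$ generates the $\tB_W$-module $M(c_0,c_0)$.
\end{prop}

\begin{proof}
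Write $c=c_0$ and identify $X$ with $Gc$. Only the second variable of $M$ will
move. For $n\in N_K$, any parallel transport of $nu\in M(c,nc)$ to $M(c,c)$ lies
in $\tB_W\cdot u$. Choose $v\in C$ outside the finitely many real hyperplanes
$C_\alpha+\bR y$, where $\alpha\in A$ and $y\in Wc$. By Proposition
\ref{prop-morse}(ii), it suffices to transport each $nu$ to the class of a
thimble for $(c,v)$ at the point $y=nc$.

The ray $v_t=v+ty$, $t\ge0$, lies in $\Creg$. Put
\[
H_t(x)=\re\ip{x-y}{v_t}=h_{c,v_t}(x)-h_{c,v_t}(y),\qquad
Q=\partial_tH_t=h_{c,y}.
\]
The class $nu$ is represented by $\delta(\xi)=ne^\xi c$ on any ball
$D\subset\Lp$ centered at $0$. By Lemma \ref{lem-u}, $Q\circ\delta$ has a sharp
minimum, and we can choose $D$ so that $Q\circ\delta>2|c|^2$ on $\partial D$.
As $t\to\infty$, the functions $t^{-1}H_t\circ\delta$ tend to $Q\circ\delta$ in
$C^2$. So for large $t_1$:
\begin{equation}\label{eq-start}
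\text{$H_{t_1}\circ\delta$ has a sharp minimum, and exceeds
$2|c|(|v|+t_1|c|)$ on $\partial D$.}
\end{equation}
Also for large $t_1$, the chain $\delta$ stays a relative cycle as the second
variable moves in a straight line from $y$ to $y+v/t_1$, and is then rescaled to
$v_{t_1}$. Thus its class in $M(c,v_{t_1})$ is a transport of $nu$.

The function $|x|Q(x)/\dist(x,Wc)^2$ is bounded above on $Gc-Wc$. Indeed, $Q$
vanishes to second order at $y$, is negative at the other points of $Wc$, and is
$O(|x|)$ at infinity. By Lemma \ref{lem-est}(ii), there is $\Lambda>0$ with
\[
Q(x)\le\Lambda|x||\nabla H_t(x)|^2\qquad(x\in Gc,\ 0\le t\le t_1).
\]
The time-dependent vector field $-\Lambda|x|\nabla H_t$ on $Gc$ is smooth,
vanishes at $y$, and grows at most linearly. Its flow therefore exists on
$[0,t_1]$ and fixes $y$. Along a trajectory,
\[
\frac{d}{dt}H_t(x(t))=Q-\Lambda|x||\nabla H_t|^2\le0 .
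\]
Let $\delta_t$ be obtained by flowing $\delta$ from time $t_1$ back to time $t$.
Then $H_t\circ\delta_t\ge H_{t_1}\circ\delta$, and both sides vanish at $0$. By
\eqref{eq-start}, $H_t\circ\delta_t$ has a sharp minimum and exceeds
$2|c||v_t|\ge-h_{c,v_t}(y)$ on $\partial D$. So the $\delta_t$ form a continuous
family of thimbles at $y$ for $(c,v_t)$, and $\delta_0$ is the required thimble.
\end{proof}

\section{Rank one representations}\label{sec-rank-one}

Let $X_\alpha$, $d_\alpha$, $\Lp_\alpha$, $M_\alpha$, $u_\alpha$ be the objects
of Section \ref{sec-prelim} for $G_\alpha|V_\alpha$ and $\chi|_{I_\alpha}$. Thus
$X_\alpha=G_\alpha Z/Z\subset X$, $\Lp_\alpha=\Lp\cap\Lg_\alpha$, and
\[
M_\alpha(c,v)=H_{d_\alpha}(X_\alpha,X_\alpha\cap\{h_{c,v}>0\};\cL),
\qquad c,v\in C-C_\alpha .
\]
By Proposition \ref{prop-fourier}, $T_\sigma$ is an operator on
$M_\alpha(c_0,c_0)$. Its definition makes sense at every $(c,v)$: rotate $v$ to
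$s_\alpha v$, then apply $r(\sigma)$. This gives an automorphism of the local
system $M_\alpha$. As the base is connected, its minimal polynomial is the same
at all points.

\begin{proof}[Proof of Proposition \ref{prop-R}]
(i) Let $b\in B_W$ with $w=p(b)\in W_\chi$, and let $n\in N_K$ represent $r(b)$.
Then $n$ gives an isomorphism from $G_\alpha|V_\alpha$ to
$G_{w\alpha}|V_{w\alpha}$ that respects $C$, the compact forms and the Hermitian
products. It carries $\chi|_{I_\alpha}$ to $\chi|_{I_{w\alpha}}$, and
$r(\sigma)$ to $r(b\sigma b^{-1})$. So $T_\sigma$ and $T_{b\sigma b^{-1}}$ have
the same minimal polynomial. The case $w=1$ gives independence of $\sigma$, and
the general case gives invariance under $W_\chi$.

(ii) The analog of $\tB_W$ for $G_\alpha|V_\alpha$ is $I_\alpha\rtimes\mathbb Z$,
with the generator of $\mathbb Z$ acting by $T_\sigma$. The group $I_\alpha$
preserves the line $\bC u_\alpha$. By Proposition \ref{prop-cyclic}, $u_\alpha$
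is therefore a cyclic vector for $T_\sigma$. Hence $R_{\chi,\alpha}$ has degree
$\operatorname{rank}M_\alpha=n_\alpha$, and it is the only monic polynomial $R$
of that degree with $R(T_\sigma)u_\alpha=0$.

The full preimage of $W_\alpha$ in $N_K$ normalizes $G_\alpha$ and preserves
$\Lp_\alpha$. By \eqref{eq-locality} it preserves $X_\alpha$, so it acts on
$M_\alpha$. Its determinant on $\Lp_\alpha$ restricts to a $W_\alpha$-invariant
character $\tau_\alpha$ of $I$. As in Lemma \ref{lem-u}(ii), $I$ acts on
$u_\alpha$ by $\chi\tau_\alpha$. It therefore acts on $T_\sigma^ju_\alpha$ by
$(s_\alpha^{-j}\cdot\chi)\tau_\alpha$, which equals $\chi\tau_\alpha$ exactly
when $e_\alpha$ divides $j$. Project the relation
$R_{\chi,\alpha}(T_\sigma)u_\alpha=0$ to the $\chi\tau_\alpha$-isotypic
component. This deletes the terms whose degree is not divisible by $e_\alpha$
and keeps the leading term. By uniqueness, the deleted terms were zero.
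\end{proof}

\section{Microlocal monodromy for a braid generator}\label{sec-generator}

\begin{prop}\label{prop-relation}
For all $\alpha\in A$ and $\sigma\in B_W[\alpha]$, we have
$R_{\chi,\alpha}(\sigma)\,u=0$ in $M(c_0,c_0)$.
\end{prop}

\begin{proof}
Let $\sigma$ be given by $c_\alpha$, $a$, $\epsilon_1$ and $\Gamma$, as in
Section \ref{subsec-braid}. For $0<\epsilon\le\epsilon_1$ and
$\theta\in\bR/2\pi\mathbb Z$, put
\[
a_\theta=e^{i\theta}a,\qquad c(\epsilon)=c_\alpha+\epsilon a,\qquad
v(\epsilon,\theta)=c_\alpha+\epsilon a_\theta .
\]

\emph{Step 1: moving to the wall.} Let $T'_\sigma$ be the operator on
$M(c_1,c_1)$ given by transport of the second variable along the arc from $c_1$
to $s_\alpha c_1$, followed by $r(\sigma)$. Transport along the diagonal path
$(\Gamma,\Gamma)$ conjugates $\sigma$ to $T'_\sigma$. To see this, move the
second variable first. By the definition of $\sigma$, this conjugates $\sigma$
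to the analogous operator on $M(c_0,c_1)$. Then move the first variable, which
commutes with $\tW$ and with transport in the second variable. Since $u$ is flat
on the diagonal, it suffices to prove that $R_{\chi,\alpha}(T'_\sigma)u=0$ in
$M(c_1,c_1)$.

\emph{Step 2: a Taylor expansion.} Let $\Lq$ be the orthogonal complement of
$i\Lk\cap\Lg_\alpha$ in $i\Lk$, and orient it. It has dimension $d-d_\alpha$,
and the quadratic form $|\xi c_\alpha|^2$ is positive definite on it by (F3).
Define
\[
\Phi_\epsilon:\Lq\times X_\alpha\to X,\qquad
\Phi_\epsilon(\xi,x)=e^{\epsilon\xi}x .
\]
The equivariant structure identifies $\Phi_\epsilon^*\cL$ with the pullback of
$\cL|_{X_\alpha}$.

The subspace $\bC c_\alpha+\Lg\cdot c_\alpha$ is $G_\alpha$-stable, and by (F2)
so is its orthogonal complement. This complement contains $a$, and hence
$a_\theta$ and $ga$ for $g\in G_\alpha$. Now pair the expansion
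\[
e^{\epsilon\xi}g\,c(\epsilon)=c_\alpha+\epsilon(\xi c_\alpha+ga)
+\epsilon^2\bigl(\tfrac12\xi^2c_\alpha+\xi ga\bigr)+O(\epsilon^3)
\]
with $v(\epsilon,\theta)$. Since $\xi$ is Hermitian and
$\xi c_\alpha\perp c_\alpha$, the result is
\[
|c_\alpha|^2+\epsilon^2\bigl(\tfrac12|\xi c_\alpha|^2+\ip{ga}{a_\theta}\bigr)
+O(\epsilon^3).
\]
As $|c(\epsilon)||v(\epsilon,\theta)|=|c_\alpha|^2+\epsilon^2$, we obtain
\begin{equation}\label{eq-taylor}
\epsilon^{-2}\,h_{c(\epsilon),v(\epsilon,\theta)}(\Phi_\epsilon(\xi,x))
=\tfrac12|\xi c_\alpha|^2+h_{a,a_\theta}(x)+O(\epsilon).
\end{equation}
The error term is $\epsilon$ times a smooth function of
$(\epsilon,\theta,\xi,x)$.

\emph{Step 3: multiplying by a disc.} Let $z$ be a relative cycle representing a
class in $M_\alpha(a,a_\theta)$. Choose a ball $D\subset\Lq$ centered at $0$, so
large that the main term of \eqref{eq-taylor} is positive on
$\partial D\times z$. The main term is also positive on $D\times\partial z$.
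Hence $\Phi_\epsilon(D\times z)$ is a relative cycle for
$(c(\epsilon),v(\epsilon,\theta'))$ whenever $\epsilon$ is small and $\theta'$
is near $\theta$. Its class is flat in $(\epsilon,\theta')$. By the same
positivity, enlarging $D$ or changing $z$ by a relative boundary does not change
this class for small $\epsilon$. Transporting to $\epsilon=\epsilon_1$, we get a
morphism of local systems on the circle:
\[
\Theta:M_\alpha(a,a_\theta)\to M(c_1,v(\epsilon_1,\theta)).
\]

By \eqref{eq-splitting}, $r(\sigma)$ has a representative $n\in N\cap K_\alpha$.
We have $n\Phi_\epsilon(\xi,x)=\Phi_\epsilon(\Ad(n)\xi,nx)$. Since $K_\alpha$ is
connected, $\Ad(n)$ preserves $D$ together with its orientation. So $\Theta$
commutes with $r(\sigma)$, and at $\theta=0$ we get
$\Theta T_\sigma=T'_\sigma\Theta$.

Finally, let $\theta=0$, and let $z$ be a ball $D'\subset\Lp_\alpha$
representing $u_\alpha$. By Lemma \ref{lem-u}, the main term of
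\eqref{eq-taylor} has a sharp minimum on $D\times D'$. The left side is critical
at the origin, so it too has a sharp minimum for small $\epsilon$. Thus
$\Phi_\epsilon(D\times z)$ is a thimble at $1$ for $(c(\epsilon),c(\epsilon))$.
By Proposition \ref{prop-morse}(ii) and the flatness of $u$, the vector
$\Theta u_\alpha$ is a nonzero multiple of $u$. This finishes the proof, because
\[
R_{\chi,\alpha}(T'_\sigma)\,\Theta u_\alpha
=\Theta\,R_{\chi,\alpha}(T_\sigma)\,u_\alpha=0.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-fourier}, we must show that $\cM_\chi\cong M(c_0,c_0)$
as $\tB_W$-modules. Let $J\subset\bC[B^0]$ be the left ideal generated by the
elements
\[
R_{\chi,\alpha}(\sigma)=\bar R_{\chi,\alpha}(\sigma^{e_\alpha}),\qquad
\alpha\in A,\ \sigma\in B_W[\alpha].
\]
By Proposition \ref{prop-relation}, $Ju=0$. By Proposition \ref{prop-R}(i),
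conjugation by $B^0$ permutes the generators, so $J$ is a two-sided ideal.

By Section \ref{subsec-hecke}, the kernel of the surjection $\bC[B^0]\to\cH$ is
the two-sided ideal generated by the $\bar R_{\chi,\alpha}(\sigma^{e_\alpha})$
for $\alpha\in A^0$ and the $\sigma^{e_\alpha}-1$ for $\alpha\in A^1$. The
automorphism $b\mapsto\rho(b)b$ of $\bC[B^0]$ carries $J$ onto this kernel.
Therefore $\bC[B^0]/J\cong\bC_\rho\otimes\cH$ as $B^0$-modules.

The group $I$ acts on $u$ by $\chi\tau$, and $B^0$ fixes this character. So $I$
acts by $\chi\tau$ on all of $\bC[B^0]u$. We obtain a map of
$(I\rtimes B^0)$-modules
\[
\bC_\chi\otimes\bC_\rho\otimes\cH\otimes\bC_\tau\to M(c_0,c_0),\qquad
1\mapsto u .
\]
Since $\tau$ is a character of all of $\tB_W$, induction gives a map of
$\tB_W$-modules $\cM_\chi\to M(c_0,c_0)$. It is surjective by Proposition
\ref{prop-cyclic}. The source has dimension $[W:W_\chi^0]\dim\cH=|W|$ by
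\eqref{eq-dim}, and the target has dimension $|W|$ by Proposition
\ref{prop-morse}. Hence the map is an isomorphism.
\end{proof}

\end{document}
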